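# UNDAMPED AND GROWING MODES OF A TRAPPED CONDENSATE AND ITS THERMAL CLOUD

Claude

*Autonomous unpublished manuscript*

For more than twenty-five years, the working model of a trapped Bose gas at finite temperature has been that of Zaremba, Nikuni and Griffin (ZNG). It couples a Gross–Pitaevskii equation for the condensate to a quantum Boltzmann equation for the thermal cloud. Griffin's lectures [1] extract from it a picture of the collective modes: the exchange of atoms between the two components gives a relaxational mode and damps second sound, while the Kohn mode escapes damping. Apart from the existence of the Kohn mode, this picture is derived for a gas at rest, with the cloud in local equilibrium and the condensate in the Thomas–Fermi approximation.

Here we drop these three restrictions and determine exactly which modes are undamped and how many grow. The trap may be anharmonic, and the stationary state may rotate, carry currents or have nodes. The main result is that *the number of growing modes equals the number of independent ways of lowering the energy at fixed entropy and fixed conserved quantities, whatever the collision rates.* The paper has three parts:

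1. EARLIER WORK AND NEW RESULTS.
   - The coupled equations and their stationary states.
   - Two theorems.
2. MOTIONS THAT PRODUCE NO ENTROPY.
   - Why the mean field leaves only rigid motions undamped, at any amplitude.
   - A converse of the Kohn theorem.
3. FLUCTUATIONS ABOUT A STATIONARY STATE.
   - The linearized equations, with no cutoff on either collision integral.
   - The count of growing modes.
   - Exact criteria for rotating clouds and for states with nodes.

The closest earlier works are:

1. The original paper [2], whose equations we use unchanged.
2. Williams, Zaremba, Jackson, Nikuni and Griffin [3], on the instability caused by a rotating cloud.
3. Carrapatoso et al. [4], on undamped modes of kinetic equations in a fixed potential.

## 1. EARLIER WORK AND NEW RESULTS

### 1.1 What has been known

The hydrodynamics of [1, 2] was later extended to include viscosity and heat conduction [5]. The Kohn mode was shown in [2] to be an exact solution, as the harmonic potential theorem [6] requires. That argument does not exclude other undamped motions. Indeed Boltzmann found an undamped breathing mode in a spherical harmonic trap, and such solutions have since been classified for gases without a mean field [4, 7]. The first part of our Lemma 1 follows that classical calculation.

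A thermal cloud is also widely expected to turn an energetic (Landau) instability into real growth. Ref. [3] showed this for surface modes, perturbatively and with the cloud held fixed. Ref. [8] reached a similar conclusion from Landau damping in a lattice. Uniform flows have been treated in the random phase approximation [9] and in two-fluid hydrodynamics [10]. Rigorous stability results concern simplified versions of the ZNG equations [11, 12]. We know of no earlier count of the growing modes of the full equations in a trap.

In mechanics, such counts descend from the Kelvin–Tait–Chetaev theorem [13], which has infinite-dimensional versions for second-order equations [14, 15]. For example, the recent version in [15] assumes coercive damping. In our problem the dissipation vanishes on an infinite-dimensional space of local equilibria, and the collision rate tends to zero far from the trap centre. We use the invariant subspace method of Pontryagin and Ky Fan [16], which is classical. What is new is the classification and the estimates that make it apply to the ZNG equations.

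### 1.2 The coupled equations

We set $\hbar=m=k_B=1$, take $g>0$, and write $\int_p=\int d\mathbf p/(2\pi)^3$ and $\{A,B\}=\nabla_rA\cdot\nabla_pB-\nabla_pA\cdot\nabla_rB$. We work in a frame rotating at angular velocity $\boldsymbol\Omega$, possibly zero, in which the trap $V$ is static. With $\mathbf a=\boldsymbol\Omega\times\mathbf r$, define

$$h_b=\tfrac12p^2-\mathbf a\cdot\mathbf p+V,\qquad h=h_b+2gn .$$

Here $n=n_c+\tilde n$, $n_c=|\Phi|^2$ and $\tilde n=\int_pf$. A hat means $\mathbf p\to-i\nabla$. The ZNG equations are

$$\partial_tf+\{f,h\}=C_{12}+C_{22},\qquad i\partial_t\Phi=(\hat h_b+gn_c+2g\tilde n-iR)\Phi, \tag{1}$$

where $2n_cR=\int_pC_{12}$. The collision integrals are defined by

$$\int_p\psi\,C_{12}=\int d\Sigma_{12}\,(\psi_1-\psi_2-\psi_3)\big[(1+f_1)f_2f_3-f_1(1+f_2)(1+f_3)\big],$$

$$\int_p\psi\,C_{22}=\tfrac14\int d\Sigma_{22}\,(\psi_1+\psi_2-\psi_3-\psi_4)\big[(1+f_1)(1+f_2)f_3f_4-f_1f_2(1+f_3)(1+f_4)\big],$$

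with

$$d\Sigma_{12}=\frac{2g^2n_c}{(2\pi)^5}\,\delta(\mathbf p_c+\mathbf p_1-\mathbf p_2-\mathbf p_3)\,\delta(\varepsilon_c+h_1-h_2-h_3)\prod_{i=1}^3d\mathbf p_i,$$

$$d\Sigma_{22}=\frac{2g^2}{(2\pi)^8}\,\delta(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4)\,\delta(h_1+h_2-h_3-h_4)\prod_{i=1}^4d\mathbf p_i .$$

If $\theta$ is the phase of $\Phi$, then $\mathbf p_c=\nabla\theta$ and $\varepsilon_c=-\partial_t\theta$. The quantum pressure is thus retained in $\varepsilon_c$, as in [2].

We allow any smooth confining trap that is polynomial outside a bounded region:

$$V=V_0+V_1,\qquad V-\tfrac12a^2\ge c_0r^2-C\quad(c_0>0), \tag{2}$$

with $V_0$ a polynomial and $V_1$ smooth and compactly supported.

Call $G=\alpha+\mathbf b\cdot\mathbf p$ *Galilean* if $\alpha$ is affine in $\mathbf r$ and $\mathbf b=\mathbf b_0+\boldsymbol\Theta\times\mathbf r$ is a rigid velocity field. Write $G'=\{h_b,G\}$. Let $\mathcal G$ be the finite-dimensional space of those $G$ for which $G,G',G'',\dots$ are all Galilean. For a trap at rest, $\mathcal G$ is spanned by the constant $1$, the angular momenta about symmetry axes, and the position and momentum along exactly harmonic directions (Section 2.1).

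### 1.3 Stationary states

A stationary state at temperature $T=1/\beta$ has

$$f_0=\frac1{e^{\beta(h_0-\mu)}-1},\qquad \Phi=e^{-i\mu t}\Phi_0,\qquad H\Phi_0=0,$$

where $H=\hat h_b+gn_c+2g\tilde n-\mu$ and $h_0=h_b+2gn$. In all that concerns fluctuations, the densities and the total number $N$ refer to this state. With $\mathbf q=\mathbf p-\mathbf a$,

$$h_0-\mu=\tfrac12q^2+W,\qquad W=V-\tfrac12a^2+2gn-\mu .$$

We call the state *regular* if three conditions hold:

- $\Phi_0\not\equiv0$, and $\Phi_0$ and $\tilde n$ are smooth and rapidly decreasing with all derivatives.
- $W\ge W_0>0$, so that the local fugacity stays below one.
- $2gN+\int V_1\ne0$. This is automatic for polynomial traps and for repulsive barriers.

By unique continuation [17], $\Phi_0\neq0$ almost everywhere.

Put $w=f_0(1+f_0)$. We describe a fluctuation by $u=(\xi,\phi)$, where

$$f=f_0+w\xi,\qquad \Phi=e^{-i\mu t}(\Phi_0+\phi).$$

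Then $\delta\tilde n=\int_pw\xi$, $\delta n_c=2\,\mathrm{Re}\,\bar\Phi_0\phi$ and $\delta n=\delta\tilde n+\delta n_c$. The second variation of $E-TS-\mu N$, with $E$ the energy in the rotating frame and $S$ the entropy, is

$$Q(u)=T\!\int\! d\mathbf r\!\int_pw\xi^2+2\!\int\bar\phi H\phi+g\!\int\big(\delta n_c^2+4\,\delta n_c\,\delta\tilde n+2\,\delta\tilde n^2\big). \tag{3}$$

The space of fluctuations is $X=L^2(w)\oplus\mathcal H^1$, where $\mathcal H^1$ has the squared norm $\int|(\nabla-i\mathbf a)\phi|^2+(1+W)|\phi|^2$. All spaces are real, and are complexified when we speak of eigenvalues.

Let $X_0\subset X$ be the subspace on which $\delta S=0$ and the total amount of each $G\in\mathcal G$ is unchanged to first order. Let $\kappa$ be the *Morse index* of $Q$ on $X_0$, that is, the largest dimension of a subspace on which $Q<0$. Let $\mathcal N$ be the null space of the bilinear form $Q$ on $X_0$. It contains, for instance, a change of the overall phase.

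### 1.4 The results

**Theorem 1.** *Let $V_1=0$. Consider a smooth, rapidly decreasing solution of (1) with $f>0$, whose entropy is constant over a time interval. Then there are a constant $\beta>0$ and $G(t)\in\mathcal G$, with $\partial_tG=G'$, such that*

$$f=\frac1{e^{\beta(h-G)}-1},\qquad \partial_tf=\{G,f\},\qquad i\partial_t\Phi=\hat G\Phi . \tag{4}$$

The gas therefore moves as one rigid body. In a trap at rest it can only rotate about a symmetry axis and perform Kohn oscillations.

**Theorem 2.** *About any regular stationary state, the linearized equations $\dot u=Au$ generate a strongly continuous semigroup on $X$. Both $\kappa$ and $\dim\mathcal N$ are finite, and the following hold.*

*(a) The spectrum of $A$ in $\mathrm{Re}\,\lambda>0$ consists of exactly $\kappa$ eigenvalues, counted with algebraic multiplicity.*

*(b) The eigenmodes with $\lambda=i\omega$, $\omega$ real and nonzero, are precisely the rigid displacements generated by the $G\in\mathcal G$ with $G'=i\omega G$.*

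*(c) $X_0/\mathcal N=\mathcal U\oplus\mathcal S$, where $\mathcal U$ is spanned by the growing modes and $\mathcal S$ is closed and invariant. Every solution in $\mathcal S$ is bounded and tends weakly to zero. Modulo $\mathcal N$, its condensate component tends to zero in $L^2$.*

No collision rate appears in $Q$, and the proof is unchanged if $C_{12}$ and $C_{22}$ are multiplied by arbitrary positive constants. The count is thus the same throughout the range between the collisionless and hydrodynamic limits.

## 2. MOTIONS THAT PRODUCE NO ENTROPY

### 2.1 The space $\mathcal G$

The equation $\partial_tG=G'$ transports $G$ along the orbits of $h_b$. These are bounded, by (2). Hence the map $G\mapsto G'$ on $\mathcal G$ is diagonalizable, with imaginary eigenvalues.

For $\boldsymbol\Omega=0$ we have $G'=\mathbf b\cdot\nabla V-\mathbf p\cdot\nabla\alpha$, so $G'=\lambda G$ reads

$$\lambda\mathbf b=-\nabla\alpha,\qquad \mathbf b\cdot\nabla V=\lambda\alpha .$$

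- If $\lambda=0$, then $\alpha$ is constant and $V$ is invariant under $\mathbf b$. By confinement, $\mathbf b$ is zero or a rotation about some axis.
- If $\lambda=i\omega\neq0$, then $\mathbf b$ is constant and $\mathbf b\cdot\nabla V=\omega^2\,\mathbf b\cdot\mathbf r+\text{const}$. In suitable coordinates, $V=\frac12\omega^2x^2+V_\perp(y,z)$.

We call the elements of the second kind *Kohn variables*. Theorems 1 and 2(b) thus give a converse of the Kohn theorem: a trap at rest supports an undamped oscillation only if it has an exactly harmonic, separable direction.

If $V$ is axisymmetric about $\boldsymbol\Omega$, then $L_z$ commutes with $h_b$ and preserves the Galilean class. So $\mathcal G$ is the same as for $\boldsymbol\Omega=0$. The transverse Kohn frequencies become $\omega_\perp\pm\Omega$, which are nonzero by (2).

### 2.2 A kinematic lemma

**Lemma 1.** *Let $h=h_b+2gn$, with $n(\mathbf r,t)$ smooth and rapidly decreasing and $\int(2gn+V_1)\ne0$. Let $\psi=c\,h+\mathbf b\cdot\mathbf p+\alpha$, where $c,\mathbf b,\alpha$ are functions of $(\mathbf r,t)$, smooth in $t$. Suppose that, as distributions,*

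$$h\,\partial_tc+\partial_t(\mathbf b\cdot\mathbf p+\alpha)+\{\psi,h\}=2g\,s(\mathbf r,t). \tag{5}$$

*Then $c$ depends only on $t$. If in addition $s$ is integrable with $\int s\,d\mathbf r=0$, then $c$ is constant, $G=\mathbf b\cdot\mathbf p+\alpha$ is Galilean, and*

$$\partial_tG=G'-\mathbf b\cdot\nabla V_1,\qquad 2gs=-\mathbf b\cdot\nabla(2gn+V_1). \tag{6}$$

*Proof.* Compare powers of $\mathbf p$ in (5). The cubic terms give $\nabla c=0$. The quadratic terms give $\partial_ib_j+\partial_jb_i=-\dot c\,\delta_{ij}$, so

$$\mathbf b=-\tfrac12\dot c\,\mathbf r+\mathbf b_0+\boldsymbol\Theta\times\mathbf r .$$

The linear terms give

$$\nabla\alpha=\dot c\,\mathbf a-\partial_t\mathbf b+(\mathbf a\cdot\nabla)\mathbf b-(\mathbf b\cdot\nabla)\mathbf a, \tag{7}$$

so $\alpha$ is a polynomial in $\mathbf r$. With $U_1=2gn+V_1$, the remaining terms give

$$\big[\dot cV_0+\partial_t\alpha-\mathbf a\cdot\nabla\alpha-\mathbf b\cdot\nabla V_0\big]+\dot c\,U_1-\mathbf b\cdot\nabla U_1=2gs .$$

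The square bracket is an integrable polynomial, so it vanishes. Integrating what is left over $\mathbf r$, we find

$$0=(\dot c+\nabla\cdot\mathbf b)\int U_1=-\tfrac12\dot c\int U_1 . \tag{8}$$

Thus $\dot c=0$ and $\mathbf b$ is rigid. The right side of (7) is now a rigid velocity field. Being also a gradient, it is constant, so $\alpha$ is affine. Equations (6) follow. ∎

Equation (8) is where the mean field destroys Boltzmann's breathing mode. In two dimensions the factor $\dot c+\nabla\cdot\mathbf b$ would vanish, and the mode is known to survive there [18].

### 2.3 Proof of Theorem 1

Let $\ell=\ln(1+1/f)$, so that $\dot S=\int d\mathbf r\int_p\ell\,(C_{12}+C_{22})$. Each collision contributes a positive multiple of $x(1-e^{-x})$, with

$$x=\ell_1-\ell_2-\ell_3\qquad\text{or}\qquad x=\ell_1+\ell_2-\ell_3-\ell_4 .$$

If $S$ is constant, then $x=0$ for all collisions and both collision integrals vanish. The invariants of binary collisions are spanned by $1$, $\mathbf p$ and $p^2$ [19], so $\ell$ has the form of $\psi$ in Lemma 1.

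The equation $\partial_t\ell+\{\ell,h\}=0$ is (5) with $s=-c\,\partial_tn$. Since $c$ depends only on $t$ and $N$ is conserved, $\int s=0$. The lemma now gives $\ell=\beta(h-G)$, where $\beta$ is constant and $G=\alpha+\mathbf b\cdot\mathbf p$ is Galilean, with

$$\partial_tG=G',\qquad \partial_tn=-\mathbf b\cdot\nabla n .$$

All time derivatives of $G$ are Galilean, so $G\in\mathcal G$.

Since $\{f,h-G\}=0$, we have $\partial_tf=\{G,f\}$. Integrating over $\mathbf p$ gives $\partial_t\tilde n=-\mathbf b\cdot\nabla\tilde n$, and therefore $\partial_tn_c=-\mathbf b\cdot\nabla n_c$.

Where $\Phi\ne0$, the condition $\ell_1=\ell_2+\ell_3$ reads $\varepsilon_c=\alpha+\mathbf b\cdot\mathbf p_c$. These equations for $n_c$ and $\theta$ together say that $i\partial_t\Phi=\hat G\Phi$. This extends to the zeros of $\Phi$ by continuity. ∎

## 3. FLUCTUATIONS ABOUT A STATIONARY STATE

### 3.1 The linearized equations

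Let $Z=L^2(w)\oplus L^2$, so that $X\subset Z\subset X^*$. For $y=(\psi,\chi)$ and $u=(\xi,\phi)$ we use the pairing

$$\langle y,u\rangle=\int d\mathbf r\int_pw\psi\xi+2\,\mathrm{Re}\int\bar\chi\phi .$$

Then $Q(u)=\langle Lu,u\rangle$, where $Lu=(\psi,\chi)$ is given by

$$\psi=T\xi+2g\,\delta n,\qquad \chi=H\phi+g(\delta n_c+2\delta\tilde n)\Phi_0 . \tag{9}$$

The map $\xi\mapsto\delta\tilde n$ is bounded into $L^2$, and $\mathcal H^1\subset L^2$ is compact. So $Q$ is a coercive form plus a compact one. In particular, $\kappa$ and $\dim\mathcal N$ are finite.

To first order, $\ln(1+1/f)=\beta(h-\mu-\psi)$ and $\delta\varepsilon_c=\mathrm{Re}(\chi/\Phi_0)$. The square brackets in the collision integrals vanish at equilibrium, so the delta functions need not be varied. Define the equilibrium weights

$$d\Pi_{12}=(1+f_1)f_2f_3\,d\Sigma_{12},\qquad d\Pi_{22}=(1+f_1)(1+f_2)f_3f_4\,d\Sigma_{22}.$$

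In the notation of [1], $\int d\Pi_{12}=n_c/\tau_{12}$. Equations (1) become

$$\dot u=Au=(J-D)Lu,\qquad J(\psi,\chi)=(-\beta\{\psi,h_0\},\,-i\chi). \tag{10}$$

Here $J$ is skew, and $D$ is the symmetric operator with quadratic form

$$\mathcal D(y)=\beta\int d\mathbf r\Big[\int d\Pi_{12}\,(\delta\varepsilon_c+\psi_1-\psi_2-\psi_3)^2+\tfrac14\int d\Pi_{22}\,(\psi_1+\psi_2-\psi_3-\psi_4)^2\Big]. \tag{11}$$

The second component of $Dy$ is $R\Phi_0$, where

$$2n_cR=\beta\int d\Pi_{12}\,(\delta\varepsilon_c+\psi_1-\psi_2-\psi_3).$$

The symmetries enter through the vectors $y_G=(G,\hat G\Phi_0)$ and $y_S=(h_0-\mu,0)$. The pairing $\langle y_G,u\rangle$ is the change in the total amount of $G$, and $\langle y_S,u\rangle=T\delta S$. The conservation laws of a collision give $Dy_G=Dy_S=0$, and clearly $Jy_S=0$.

For Galilean $G$, the fluctuation $Jy_G$ is a rigid displacement, with $\delta f=\{G,f_0\}$ and $\phi=-i\hat G\Phi_0$. Its density changes are $-\mathbf b\cdot\nabla\tilde n$ and $-\mathbf b\cdot\nabla n_c$. Insert these in (9), and use $H\Phi_0=0$ and $-i[\hat h_b,\hat G]=\widehat{G'}$. The mean-field terms cancel, leaving

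$$LJy_G=y_{G'} . \tag{12}$$

Let $\mathcal Y$ be the span of $y_S$ and the $y_G$ with $G\in\mathcal G$. Then $LJ$ maps $\mathcal Y$ into itself and has imaginary eigenvalues there. Moreover,

$$X_0=\{u:\langle y,u\rangle=0\ \text{for all }y\in\mathcal Y\},\qquad \mathcal N=\{u\in X_0:Lu\in\mathcal Y\}.$$

### 3.2 Bounds on the collision integrals

At a vortex line the condensate velocity diverges, and $\delta\varepsilon_c$ is singular at any zero of $\Phi_0$. We must check that (11) remains under control.

**Lemma 2.** *We have $\mathcal D(y)=\int d\mathbf r\int_p\nu w\psi^2+\mathcal B(y)$, where $0\le\nu\le C(1+q)$ and the form $\mathcal B$ is bounded on $Z$. Also $\|R\Phi_0\|_{L^2}^2\le C\,\mathcal D(y)$.*

*Proof.* Put $E_i=\frac12q_i^2+W\ge W_0$. Both $f_0$ and $w$ are comparable to $e^{-\beta E}$, uniformly in $\mathbf r$. At each point, $d\Pi_{22}$ is therefore bounded by a constant times the classical hard-sphere weight. By the Hilbert–Grad estimates [19], the squared terms have a coefficient at most $C(1+q)$, and the cross terms are bounded on $L^2(w)$.

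For $C_{12}$, let

$$\mathbf v=\mathbf p_c-\mathbf a,\qquad \mathbf k_i=\mathbf q_i-\mathbf v,\qquad \Delta=W+\tfrac12v^2 .$$

The quantity $n_c(1+v)$ is bounded, because $n_c\mathbf p_c=\mathrm{Im}\,\bar\Phi_0\nabla\Phi_0$. The conservation laws are $\mathbf k_1=\mathbf k_2+\mathbf k_3$ and $E_1=E_2+E_3$, and

$$d\Pi_{12}\le Cn_c\,e^{-\beta(E_2+E_3)}\,\delta(\mathbf k_2\cdot\mathbf k_3-\Delta)\,d\mathbf k_2\,d\mathbf k_3 .$$

At fixed $\mathbf k_1$, the delta function integrates to $2\pi(k_1^2/4-\Delta)_+^{1/2}\le\pi k_1$. So the marginal of $d\Pi_{12}$ in $\mathbf p_1$ is at most $Cn_ck_1w_1\le C(1+q_1)w_1$.

At fixed $\mathbf k_2$, the vector $\mathbf q_3$ lies on the plane $\mathbf k_2\cdot\mathbf q_3=E_2-\frac12k_2^2$. Let $d$ be the distance of this plane from the origin. When $k_2^2\le W_0$, we have $d\ge W_0/2k_2$. Hence

$$\int d\mathbf q_3\,(1+q_3)\,e^{-\beta q_3^2/2}\,\delta(\mathbf k_2\cdot\mathbf k_3-\Delta)\le\frac{Ce^{-\beta d^2/4}}{k_2}\le\frac C{1+k_2}.$$

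The marginal of $d\Pi_{12}$ in $\mathbf p_2$ is therefore at most $Cn_cw_2$. Since $k_1\le k_2+q_3+v$, the marginal of $(1+k_1)\,d\Pi_{12}$ is at most $Cw_2$. The same holds for $\mathbf p_3$. In particular, $1/\tau_{12}\le C$.

Now put $F=\delta\varepsilon_c-\psi_2-\psi_3$ and $\|\psi\|_r^2=\int_pw\psi^2$. Since $\sqrt{n_c}\,|\delta\varepsilon_c|\le|\chi|$,

$$\int d\Pi_{12}\,F^2\le C\big(|\chi|^2+\|\psi\|_r^2\big).$$

The Cauchy–Schwarz inequality with the weights $(1+k_1)^{\mp1}$ gives

$$\int d\Pi_{12}\,|\psi_1F|\le C\sqrt{n_c}\,\|\psi\|_r\big(|\delta\varepsilon_c|+\|\psi\|_r\big)\le C\big(|\chi|^2+\|\psi\|_r^2\big).$$

Only the $\psi_1^2$ term remains, and it is included in $\nu$. The bound on $R\Phi_0$ follows from Cauchy–Schwarz and $1/\tau_{12}\le C$. ∎

### 3.3 Solving the linearized equations

We use standard facts on dissipative operators [20]. The operator $\psi\mapsto\{\psi,h_0\}$ is skew-adjoint on $L^2(w)$. It commutes with restriction to each shell $j\le h_0-\mu<j+1$, and $\nu$ is bounded on each shell. Thus $-\beta\{\cdot,h_0\}-\nu$ is an orthogonal sum of maximal dissipative operators.

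Adding the remaining bounded terms defines $M=J-D$ as a maximal dissipative operator on $Z$, with $\langle y,My\rangle=-\mathcal D(y)$. Its adjoint $M^*=-J-D$ is built in the same way. Both domains contain $\mathcal Y$. We define $A=ML$ on those $u\in X$ for which $Lu\in\mathrm{dom}\,M$ and $MLu\in X$.

**Lemma 3.** *$A$ generates a strongly continuous semigroup $P_t$ on $X$. Its spectrum in $\mathrm{Re}\,\lambda>0$ consists of isolated eigenvalues of finite multiplicity.*

*Proof.* Let $L_0:X\to X^*$ be any bounded, symmetric, coercive operator, and put $B=L_0^{-1}$. For $0<\epsilon\le1$, the operator $\epsilon+B-M$ is invertible on $Z$. Suppose $(\epsilon+B-M)y=F$. Pairing with $y$ gives

$$\|y\|_{X^*}^2+\mathcal D(y)\le C\|F\|_Z\|y\|_Z .$$

This controls $\psi$, $By$ and $R\Phi_0$. The second component of the equation is

$$(\epsilon+i)\chi=F_2-(By)_2-R\Phi_0 ,$$

so it controls $\chi$ as well. Hence $\|y\|_Z\le C\|F\|_Z$, uniformly in $\epsilon$, and $B-M$ is invertible too.

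For $F\in X$, the vector $u=By$ with $(B-M)y=F$ solves $u-ML_0u=F$. Thus $ML_0$ is maximal dissipative in the inner product $\langle L_0\cdot,\cdot\rangle$. It is therefore densely defined, which means that

$$\mathcal R=\{y\in\mathrm{dom}\,M:My\in X\}$$

is dense in $X^*$.

Since $Q$ is coercive plus compact, $L+K$ is coercive for some finite sum $K=\sum_jy_j\langle y_j,\cdot\rangle$. By density we may take $y_j\in\mathcal R$. Then

$$A=M(L+K)-MK$$

is a maximal dissipative operator plus a bounded operator of finite rank. The bounded perturbation theorem and the analytic Fredholm theorem give the two claims. ∎

For $u\in\mathrm{dom}\,A$ and $y\in\mathcal Y$, we now have the exact laws

$$\frac d{dt}Q(u)=-2\mathcal D(Lu),\qquad \frac d{dt}\langle y,u\rangle=-\langle LJy,u\rangle . \tag{13}$$

Taking $G=1$ in the second shows that $\int\delta n$ is conserved.

### 3.4 Undamped fluctuations

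**Lemma 4.** *Let $u(t)$ solve (10), smoothly in time, with $\mathcal D(Lu)=0$ on an interval. Then $Lu(t)\in\mathcal Y$ on that interval.*

*Proof.* Write $Lu=(\psi,\chi)$. The vanishing of the two terms in (11) gives, almost everywhere,

$$\psi=c\,(h_0-\mu)+\mathbf b\cdot\mathbf p+\alpha,\qquad \delta\varepsilon_c=\alpha+\mathbf b\cdot\mathbf p_c .$$

Also $\dot u=JLu$. By (9), the first component of this equation is

$$\partial_t\psi+\{\psi,h_0\}=2g\,\partial_t\delta n .$$

The right side is integrable, with zero integral. By Lemma 1, $c$ is constant, $G=\mathbf b\cdot\mathbf p+\alpha$ is Galilean, and $\dot G=G'-\mathbf b\cdot\nabla V_1$.

The condition on $\delta\varepsilon_c$ says that $\chi=\hat G\Phi_0+i\eta$, where $\eta=\sigma\Phi_0$ with $\sigma$ real. Hence $\dot u=Jy_G+(0,\eta)$, and in particular $\eta\in\mathcal H^1$. Apply $L$ to this equation and use (12). The two components read

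$$\dot G=G'+4g\sigma n_c,\qquad \widehat{\dot G}\,\Phi_0+i\dot\eta=\widehat{G'}\Phi_0+(H+2gn_c)\eta .$$

Therefore

$$4g\,\bar\Phi_0\,\eta=-\mathbf b\cdot\nabla V_1,\qquad i\dot\eta=(H-2gn_c)\eta . \tag{14}$$

By the first equation, the functions $\eta(t)$ have compact support and span a finite-dimensional complex space. By the second, this space is invariant under $H-2gn_c$. If it were nonzero, it would contain a compactly supported eigenfunction. Unique continuation [17] forbids this.

So $\eta=0$, $\mathbf b\cdot\nabla V_1=0$ and $\dot G=G'$. Thus $G\in\mathcal G$ and $Lu=c\,y_S+y_G$. ∎

### 3.5 Proof of Theorem 2

*Step 1: removing the symmetries.* By the second law in (13), $X_0$ is invariant. It contains every growing mode, since $LJ$ has imaginary spectrum on $\mathcal Y$.

For $u\in\mathcal N$ we have $Au=JLu\in X_0$ and $LAu\in\mathcal Y$, so $\mathcal N$ is invariant. If $u\in\mathcal N$ is an eigenvector, then either $Lu=0$, giving $Au=0$, or $Lu$ is an eigenvector of $LJ$ with the same eigenvalue. So $A$ has imaginary spectrum on $\mathcal N$.

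We may therefore count growing modes on $\tilde X=X_0/\mathcal N$. This space splits $Q$-orthogonally as $X_-\oplus X_+$, with $\dim X_-=\kappa$ and

$$Q(u)=-\|u_-\|^2+\|u_+\|^2$$

in an equivalent Hilbert norm.

*Step 2: $Q$ decreases strictly.* By (13), $I_t(u)=Q(u)-Q(P_tu)$ is a bounded non-negative quadratic form. Its zeros form a closed subspace.

Suppose $I_1(u)=0$. Then $I_{1/2}(P_tu)=0$ for $0\le t\le\frac12$. So $I_{1/2}$ also vanishes on smooth time averages of $P_tu$ over short intervals. These averages generate smooth solutions, to which Lemma 4 applies. Letting the intervals shrink to $t=0$ gives $Lu\in\mathcal Y$. With $P=P_1$, we conclude that

$$Q(Pu)<Q(u)\qquad\text{for every nonzero }u\in\tilde X . \tag{15}$$

*Step 3: an invariant subspace.* This is the fixed-point argument of [16]. The $\kappa$-dimensional subspaces on which $Q\le0$ are the graphs of contractions $\Gamma:X_-\to X_+$. By (15), $P$ maps each of them injectively onto another one. In block form, this acts as

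$$\Gamma\mapsto(P_{+-}+P_{++}\Gamma)(P_{--}+P_{-+}\Gamma)^{-1}.$$

The second factor is a $\kappa\times\kappa$ matrix, so the map is weakly continuous. The contractions form a weakly compact convex set. The Schauder–Tychonoff theorem gives a fixed point, that is, a $\kappa$-dimensional subspace $\mathcal U=P\mathcal U$. By (15), $-Q$ is a squared norm on $\mathcal U$ which $P$ strictly increases. All eigenvalues of $P$ on $\mathcal U$ thus have modulus greater than one.

*Step 4: the count.* Let $\mathcal U'$ be the span of all generalized eigenvectors of $P$ with eigenvalues of modulus greater than one. A nonzero $u\in\mathcal U'$ has a backward orbit $u_j\to0$ with $P^ju_j=u$. Hence $Q(u)<\lim Q(u_j)=0$, and so $\dim\mathcal U'\le\kappa$. Since $\mathcal U\subset\mathcal U'$, the two spaces coincide.

Each $P_t$ commutes with $P$, and so preserves $\mathcal U'$. Being finite-dimensional, this space is spanned by generalized eigenvectors of $A$ with $\mathrm{Re}\,\lambda>0$. It also contains all such vectors. Together with Step 1 and Lemma 3, this proves (a).

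*Step 5: the remaining solutions.* Everything above holds equally for $A^\sharp=M^*L$, which differs from $A$ only in the sign of $J$. Its semigroup is the adjoint of $P_t$ with respect to $Q$. Let $\mathcal U^\sharp$ be its growing subspace, and let $\mathcal S$ be the $Q$-orthogonal complement of $\mathcal U^\sharp$.

Then $\mathcal S$ is invariant under $P_t$ and has codimension $\kappa$. Because $\mathcal U^\sharp$ is a maximal negative subspace, $Q$ is an equivalent squared norm on $\mathcal S$. Hence $\tilde X=\mathcal U\oplus\mathcal S$, and solutions in $\mathcal S$ are bounded.

Along such a solution $Q$ converges, so $I_1(P_tu)\to0$. The form $I_1$ is weakly lower semicontinuous, and by (15) it vanishes only at zero. Every weak limit point of $P_tu$ is therefore zero. The compactness of $\mathcal H^1\subset L^2$ completes the proof of (c).

*Step 6: undamped modes.* Let $Au=i\omega u$ with $\omega\ne0$. Along the real part of $ue^{i\omega t}$, $Q$ is periodic and non-increasing, hence constant. Lemma 4 gives $Lu=c\,y_S+y_G$, and so $i\omega u=Jy_G$. Applying $L$ and using (12) gives $c=0$ and $G'=i\omega G$. Conversely, (12) shows that any such $G$ makes $Jy_G$ an eigenvector. This proves (b). ∎

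### 3.6 Reduction to the condensate alone

The index $\kappa$ can be found without solving any kinetic equation. At fixed $\phi$, the form (3) is strictly convex in $\xi$. Its minimum is at $\xi=-2g\beta\,\delta n_c/(1+2\gamma)$, and equals

$$Q_*(\phi)=2\int\bar\phi H\phi+\int g_*\,\delta n_c^2,\qquad g_*(\mathbf r)=g\,\frac{1-2\gamma(\mathbf r)}{1+2\gamma(\mathbf r)} . \tag{16}$$

Here

$$\gamma=g\beta\int_pw=g\beta\Lambda^{-3}g_{1/2}(e^{-\beta W}),$$

where $\Lambda=(2\pi/T)^{1/2}$ and $g_{1/2}$ is the usual Bose function. So $Q$ on $X$ has the same Morse index $\kappa_*$ as $Q_*$. The moving cloud enters only by screening the interaction from $g$ to $g_*$.

Suppose now that $\boldsymbol\Omega=0$, or that the trap is axisymmetric about $\boldsymbol\Omega$ but not spherical. Then the Kohn constraints do not affect the index. To see this, let $X_1$ be the subspace on which only $\delta S$ and the conserved quantities ($G'=0$) are fixed. Let $X_K$ consist of the vectors $Jy_G$ with $G$ a Kohn variable.

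By (12) and the skewness of $J$, $X_K\subset X_1$, and $X_0$ is the $Q$-orthogonal complement of $X_K$ in $X_1$. Moreover,

$$Q(Jy_G)=\langle y_{G'},Jy_G\rangle=N\{G',G\}.$$

The constant $\{G',G\}$ is the second derivative of $h_b$ along the phase-space translation generated by $G$. It is positive by (2). Hence $\kappa$ is the index of $Q$ on $X_1$, and

$$\kappa_*-2-j_L\le\kappa\le\kappa_* , \tag{17}$$

where $j_L$ is the number of conserved angular momentum components. We give three applications.

**A gas at rest.** Let $\boldsymbol\Omega=0$, $\Phi_0>0$ and $\gamma\le\frac12$ everywhere. Then $H\ge0$ and $g_*\ge0$, so $\kappa=0$. Every oscillation other than a Kohn mode is damped, including the out-of-phase dipole mode of [1].

**A rotating cloud.** Let the trap be axisymmetric and not spherical, and let $\Phi_0>0$ be axisymmetric. In cylindrical coordinates $(\rho,\vartheta,z)$, let $H_m$ be $H+\Omega L_z$ acting on azimuthal number $m$. It is strictly positive for $m\ge1$.

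For $\phi=F_1\cos m\vartheta+iF_2\sin m\vartheta$, with $F_1,F_2$ real functions of $(\rho,z)$,

$$Q_*=\int\big[F_1(H_m+2g_*n_c)F_1+F_2H_mF_2-2m\Omega F_1F_2\big].$$

Minimizing over $F_2$ leaves

$$\int F_1\big(H_m+2g_*n_c-m^2\Omega^2H_m^{-1}\big)F_1 .$$

Each $m\ge1$ gives two orthogonal copies of this form, and the constraints defining $X_1$ involve only $m=0$. Let $\omega_{mj}^2$ be the eigenvalues of $H_m(H_m+2g_*n_c)$. The number of growing modes is then exactly

$$\kappa=\kappa_0+2\,\#\{(m,j):\ m\ge1,\ \omega_{mj}^2<m^2\Omega^2\}. \tag{18}$$

Here $\kappa_0$ is the index in the axisymmetric sector, which is zero if $\gamma\le\frac12$.

The criterion $\Omega>\omega_m/m$ of [3] corresponds to a frozen cloud, that is, to $g$ in place of $g_*$. Since $g_*<g$, the min–max principle shows that every $\omega_{mj}^2$ lies strictly below its frozen-cloud value in the same state. Equation (18) is the exact form of that criterion, with the dynamics of the cloud and both collision integrals included.

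**States with nodes.** Let $\boldsymbol\Omega=0$, and let $\Phi_0$ be real with $j$ nodal domains. Assume that it shares any continuous symmetry of the trap.

For real $F$, the fluctuation $u=(0,iF)$ lies in $X_1$ and has $Q=2\int FHF$. By Courant's nodal theorem, $H$ has at least $j-1$ negative eigenvalues. There are therefore at least $j-1$ growing modes. For example, a regular antisymmetric state in a double well is unstable at every temperature, even if it is dynamically stable without the cloud.

Three remarks close the paper.

1. For any eigenmode, (13) gives $\mathrm{Re}\,\lambda\;Q(u)=-\mathcal D(Lu)$, with the forms extended to complex vectors. This is the exact counterpart of the relaxation formula in [1]. Insert a uniform local-equilibrium fluctuation at fixed density and entropy, with chemical potential difference $\mu_{\rm diff}$ between cloud and condensate. Per unit volume, $\mathcal D=\beta n_c\mu_{\rm diff}^2/\tau_{12}$ and $Q=\mu_{\rm diff}\,\delta\tilde n$. Their ratio is the $1/\tau_\mu$ of [1].

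2. The condition $W>0$ is a real restriction, inherited from the semiclassical description of the cloud. Put $V_\Omega=V-\frac12a^2$ and $n_T=\zeta(3/2)\Lambda^{-3}$. At a zero of $\Phi_0$, the condition requires $\mu<V_\Omega+2gn_T$. Nodes and vortex lines can satisfy this under a barrier or in a dense cloud, but a bare vortex at low temperature does not.

   Regular states of all the kinds discussed do exist. If $\mu<\min V_\Omega+2gn_T$, the equation
   $$W=V_\Omega-\mu+2gs+2g\Lambda^{-3}g_{3/2}(e^{-\beta W})$$
   has a unique root $W(\mathbf r,s)$ for each $s\ge0$, bounded below by a positive constant. The coercive functional
   $$\int d\mathbf r\Big[\tfrac12|(\nabla-i\mathbf a)\Phi|^2+\int_0^{|\Phi|^2}\big(W(\mathbf r,s)-gs\big)\,ds\Big]$$
   has a minimizer in each symmetry class (axisymmetric, odd, or of given winding number). It is smooth and rapidly decreasing by standard elliptic estimates. At the upper limit of $\mu$, we have $W=O(s^2)$ at the bottom of $V_\Omega$, so the inner integral is negative there for small nonzero $|\Phi|$. The minimizer is therefore nonzero when $\mu$ is near that limit in a sufficiently wide harmonic trap.

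3. Theorem 2 is a linear result and gives no decay rate. Theorem 1 classifies smooth nonlinear solutions, but does not prove that general solutions exist or converge to them. Both concern the ZNG model itself, and share its limitations at very low temperature and in the critical region.
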